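\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dqc}{\mathbf{D}_{\mathbf{qc}}}
\newcommand{\Dqcpl}{\mathbf{D}^+_{\mathbf{qc}}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\longrightarrow}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
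\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The base-change theorem on arbitrary stacks]
{The unbounded base-change theorem on arbitrary algebraic stacks,
and the functor $f^!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g^\times$ be the right adjoint of derived pushforward along a proper
morphism $g$. Neeman proved that, on unbounded complexes, $g^\times$ commutes
with flat base change over the open set where $g$ has finite Tor-dimension.
His stacks are noetherian and have many compact objects. We prove the theorem
for arbitrary algebraic stacks and arbitrary base change. The morphism $g$
need only be concentrated, pseudo-coherent and locally quasi-proper. None of
these three conditions can be omitted, and for separated $g$ the open set
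cannot be enlarged.

We then show that $f^!$ is independent of the compactification, on unbounded
complexes and with no noetherian hypothesis, and we extend Neeman's formalism
for $f^!$ to all noetherian stacks.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Executive summary}

Let $g:X\to Z$ be a proper morphism of schemes. The derived pushforward
$g_*:\Dqc(X)\to\Dqc(Z)$ has a right adjoint $g^\times$, and every
Tor-independent cartesian square
\begin{equation}\label{square}
\begin{CD}
W @>u>> X\\
@VfVV @VVgV\\
Y @>v>> Z
\end{CD}
\end{equation}
has a base-change map $\Phi:u^*g^\times\to f^\times v^*$. Grothendieck duality
rests on knowing when $\Phi$ is invertible.

For noetherian schemes and flat $v$ it is invertible on bounded-below
complexes, by Hartshorne~\cite{Hartshorne} and Verdier~\cite{Verdier}.
Lipman~\cite[\S4.4]{Lipman} gives a non-noetherian version. On unbounded
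complexes the statement is false \cite[Example~6.5]{Neeman96}.
Neeman~\cite[Theorems~1.7 and~6.10]{Neeman} found the remedy: $\Phi$ is still
invertible over the open subset of $W$ where $f$ has finite Tor-dimension.
His proof needs noetherian hypotheses, for reasons explained in
\cite[Remark~6.11]{Neeman}, and it needs $v$ to be flat. For schemes, our
result removes both restrictions.

\begin{theorem}\label{T0}
Let $g:X\to Z$ be a proper, pseudo-coherent morphism of schemes, and let
$U\subset X$ be the open set where $g$ has finite Tor-dimension. For every
Tor-independent cartesian square \eqref{square} and every $E\in\Dqc(Z)$, the
map $\Phi(E)$ is an isomorphism over $u^{-1}U$.
\end{theorem}

This is a special case of Theorem~\ref{Tmain}, which concerns algebraic stacks
and imposes no condition on $Y$, $Z$ or $v$.

The proof uses neither compact generation nor Thomason's localization theorem.
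It has three steps. Section~\ref{Sflat} proves flat base change for
bounded-below complexes, by descent. Section~\ref{Sbounded} proves that
$g^\times$ is bounded on modules over $U$, and deduces arbitrary base change
over $U$ for bounded-below complexes. Section~\ref{Sunbounded} applies this to
one bounded complex, $\co_X$, and one base change, $g$ itself. The outcome is
an object on $X\times_ZX$ which controls all complexes and all base changes at
once.

\section{Introduction}

We begin with the hypotheses, which stay in force until the Appendix.

\begin{notation}\label{N1}
Let $g:X\to Z$ be a morphism of algebraic stacks. We assume:
\begin{enumerate}
\item[(a)] $g$ is \emph{concentrated}. That is, its pullback to any affine
scheme is quasi-compact, quasi-separated and of finite cohomological dimension
\cite[Definition~2.4]{HR}.
\item[(b)] $g$ is \emph{pseudo-coherent}. That is, smooth-locally on source
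and target it is given by a ring map $R\to S$, where $S$ is a quotient of some
$P=R[x_1,\dots,x_n]$ and has a resolution by finite free $P$-modules.
\item[(c)] $g$ is \emph{locally quasi-proper}. That is, there is a smooth
covering $\{Z_i\to Z\}$ by affine schemes such that pushforward along each
$X\times_ZZ_i\to Z_i$ preserves pseudo-coherent complexes.
\end{enumerate}
We write $U\subset X$ for the open substack where $g$ has finite Tor-dimension
(Lemma~\ref{Lfibre}), and we put $\omega=g^\times\co_Z$.
\end{notation}

\begin{example}
The following morphisms satisfy (a)--(c).
\begin{enumerate}
\item[(i)] Proper, pseudo-coherent morphisms of schemes, by Kiehl's
theorem~\cite{Kiehl}. More generally, proper, tame, pseudo-coherent morphisms
of arbitrary algebraic stacks, by Hall and Li~\cite[Theorem~1.1]{HL}.
\item[(ii)] Concentrated, universally quasi-proper morphisms of finite type
between noetherian stacks. This is the class used in~\cite{Neeman}. It
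contains non-separated maps, such as $[\Spec A/G]\to\Spec A^G$ with $A$ of
finite type over a field and $G$ linearly reductive.
\end{enumerate}
\end{example}

\begin{theorem}\label{Tmain}
Let $g$ be as in Notation~\ref{N1}. Let $v:Y\to Z$ be any morphism, where $Y$
is an algebraic stack, possibly derived. Form the square \eqref{square} with
$W$ the derived fibre product.
\begin{enumerate}
\item[(i)] For every $E\in\Dqc(Z)$, the map
$\Phi(E):u^*g^\times E\to f^\times v^*E$ is an isomorphism over $u^{-1}U$.
\item[(ii)] The complex $\omega|_U$ is locally bounded above, and for every
$E\in\Dqc(Y)$ the natural map $u^*\omega\oo f^*E\to f^\times E$ is an
isomorphism over $u^{-1}U$. Consequently, over $u^{-1}U$, the functor
$f^\times$ respects coproducts and the map
$f^*A\oo f^\times E\to f^\times(A\oo E)$ is an isomorphism for all $A$ and $E$.
\item[(iii)] Suppose $g$ is separated. Let $V\subset X$ be an open substack
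such that $\Phi$ is an isomorphism over $u^{-1}V$ whenever $Y$ is an affine
scheme. Then $V\subset U$.
\end{enumerate}
\end{theorem}

If $Y$ is classical and $v$ is Tor-independent of $g$, for instance flat, then
$W$ is the ordinary fibre product and $u^{-1}U$ is the set where $f$ has finite
Tor-dimension. The Appendix shows that none of (a)--(c) can be dropped, that
$X$ cannot be allowed to be derived, and that (iii) needs separatedness.

\begin{remark}
Let us compare with earlier work. The closest result is
\cite[Theorem~6.10]{Neeman}. It assumes that the four stacks are noetherian
with quasi-affine diagonal, that $W$, $X$ and $Z$ have \'etale covers with the
resolution property, that many auxiliary stacks satisfy Thomason's condition,
that $g$ is separated, and that $v$ is flat. Theorem~\ref{Tmain} makes none of
these assumptions. It applies, for example, when $Z$ is $B\mathbb G_a$ or
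$B\mathrm{GL}_2$ in characteristic $p$, where $\Dqc(Z)$ is not compactly
generated \cite[Theorem~1.1]{HNR}.

More was known when no restriction to an open subset is needed. See
\cite[\S4.7]{Lipman} and \cite{LN} for schemes, \cite[Lemma~5.20]{Neeman} for
stacks satisfying compact generation hypotheses, and Hall and
Priver~\cite[Theorem~3.1]{HP} for proper tame maps of finite Tor-dimension
over a concentrated noetherian base.

Part (ii) shows that $E\mapsto(g^\times E)|_V$ is a bounded functor whenever
$Z$ and $V\subset U$ are quasi-compact. This extends
\cite[Theorem~4.9.4]{Lipman} and \cite[Remark~1.21]{Neeman}. For noetherian
schemes, converses of the kind in (iii) appear in \cite[Theorem~4.9.4]{Lipman}
and in Sanders~\cite{Sanders}.
\end{remark}

\begin{remark}
Several ideas in the proof are borrowed. The induction on the diagonal in
Section~\ref{Sflat} is standard, and appears in the proof of
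\cite[Theorem~3.1]{HP}. Section~\ref{Sunbounded} is modelled on the criterion
for local acyclicity, or suaveness, which tests one map on $X\times_ZX$; see
Lu and Zheng~\cite{LZ} and Heyer and Mann~\cite[\S4.4]{HM}. That criterion
produces an adjunction. In our situation the unit of the adjunction exists
only over $U$, and we replace it by a roof. The use of the diagonal to compute
$f^!$ is developed by Iyengar, Lipman and Neeman~\cite{ILN} and by
Jiang~\cite{Jiang}.
\end{remark}

Next come the consequences for $f^!$. By a \emph{compactification} of a
morphism $V\to Z$ we mean a factorization
$V\xrightarrow{j}X\xrightarrow{g}Z$, where $j$ is a quasi-compact open
immersion and $g$ is separated and satisfies (a)--(c). The usual way to compare
two compactifications is to dominate them by the closure of $V$ in their
product. Without noetherian hypotheses this closure need not be
pseudo-coherent, which is the obstacle pointed out in
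\cite[Remark~6.11]{Neeman}. It can be avoided.

\begin{theorem}\label{Tindep}
Let $(j_1,g_1)$ and $(j_2,g_2)$ be compactifications of a morphism of algebraic
stacks $V\to Z$. There is a canonical isomorphism
$c_{21}:j_1^*g_1^\times\to j_2^*g_2^\times$ of functors $\Dqc(Z)\to\Dqc(V)$.
For three compactifications we have $c_{32}c_{21}=c_{31}$.
\end{theorem}

Thus a compactifiable morphism has a well-defined twisted inverse image on
unbounded complexes, whatever its Tor-dimension. Theorem~\ref{Tmain} describes
this functor over the locus of finite Tor-dimension. In the noetherian case we
obtain the whole formalism.

\begin{corollary}\label{Cformalism}
Let $\mathbb S_{\mathbf e}$ be a $2$-category of noetherian algebraic stacks
whose morphisms satisfy the conditions of \cite[Notation~1.1]{Neeman}. Then all
the conclusions of \cite[Theorem~1.8]{Neeman} hold for $\mathbb S_{\mathbf e}$.
No condition on the diagonals, the characteristic or the \'etale covers of the
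objects is needed.
\end{corollary}

We do not remove the need for compactifications, and we do not construct the
composition maps for $(-)^!$ in the non-noetherian case.

\section{Notation}

Algebraic stacks are as in \cite{Stacks}, with no finiteness or separation
hypotheses, and are classical unless we say otherwise. A \emph{derived stack}
is a derived algebraic stack, and an \emph{affine} is the spectrum of an
animated ring. All fibre products and all functors are derived. We refer to
\cite[Appendices~A and~B]{HL} for the foundations.

We regard $\Dqc(Y)$ as a presentable stable $\infty$-category, although
equalities of morphisms are meant in the homotopy category. It satisfies smooth
descent. It has a $t$-structure, indexed cohomologically, for which flat
pullbacks and filtered colimits are exact, and an object with no cohomology
sheaves is zero. Pushforward along an affine morphism is $t$-exact and
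conservative. The right adjoint of $\oo$ is written $\HHom$.

\begin{reminder}\label{Rconc}
A morphism of derived stacks is concentrated if its classical truncation is.
Such morphisms are stable under base change, and they include all
quasi-compact, quasi-separated representable morphisms. If $f:W\to Y$ is
concentrated, then $f_*$ respects colimits, satisfies the projection formula
and commutes with every base change. If moreover $Y$ is quasi-compact, then
$f_*\Dqc(W)^{\le0}\subset\Dqc(Y)^{\le c}$ for some $c\geq0$. See
\cite[Example~4.5 and Proposition~4.7]{HL}. It follows that $f^\times$ exists,
and for quasi-compact $Y$ it takes $\Dqc(Y)^{\ge0}$ into $\Dqc(W)^{\ge-c}$.
\end{reminder}

The next lemma is well known; compare \cite[Corollary~5.15]{Neeman}.

\begin{lemma}\label{Lfibre}
Let $R\to P\to S$ be as in Notation~\ref{N1}(b). Let $\q$ be a prime of $S$,
also viewed as a prime of $P$, lying over $\p\subset R$. The following are
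equivalent.
\begin{enumerate}
\item[(i)] $S_\q$ has finite Tor-dimension over $R$.
\item[(ii)] The complex $S_\q\oo_Rk(\p)$ is bounded.
\item[(iii)] $S[1/s]$ is perfect over $P[1/s]$ for some $s\in P\setminus\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (iii)$\Rightarrow$(i)$\Rightarrow$(ii). Under (ii), the complex
$S_\q\oo_Rk(\p)$ is bounded and coherent over the regular local ring
$P_\q\oo_Rk(\p)$, so it is perfect. Hence $\Tor^P_i(S,k(\q))=0$ for $i\gg0$. A
high syzygy of $S$ over $P$ is then finitely presented and free at $\q$, and
therefore free near $\q$.
\end{proof}

Condition (iii) is open. Condition (ii) is insensitive to smooth covers and to
extensions of the residue field. So the lemma defines the open substack $U$,
and shows that its formation commutes with Tor-independent base change.

\section{A review of the formal properties of base change}

\begin{notation}\label{N3}
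For a derived stack $v:Y\to Z$ we write $u:X_Y\to X$ and $f=g_Y:X_Y\to Y$ for
the projections. We put $U_Y=u^{-1}U$ and $\omega_Y=u^*\omega$. Given
$t:Y'\to Y$, we write $s:X_{Y'}\to X_Y$ for its pullback and $f'=g_{Y'}$. Let
\[
\e_Y:\ f_*\omega_Y\cong v^*g_*\omega\la\co_Y
\]
be the pullback of the counit. We use three natural maps
\begin{align*}
\Phi_t(E)&:\ s^*f^\times E\la f'^\times t^*E,\\
\chi(A,E)&:\ f^*A\oo f^\times E\la f^\times(A\oo E),\\
\kappa_Y(E)&:\ \omega_Y\oo f^*E\la f^\times E.
\end{align*}
They are adjoint, respectively, to
\begin{gather*}
f'_*s^*f^\times E\cong t^*f_*f^\times E\to t^*E,\\
f_*(f^*A\oo f^\times E)\cong A\oo f_*f^\times E\to A\oo E,\\
f_*(\omega_Y\oo f^*E)\cong f_*\omega_Y\oo E\xrightarrow{\e_Y\oo1}E.
\end{gather*}
The map in Theorem~\ref{Tmain}(ii) is $\kappa_Y$. Note that
$\kappa_Y(\co_Y)=\Phi_v(\co_Z)$.
\end{notation}

\begin{lemma}\label{Lformal}
\begin{enumerate}
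\item[(i)] For $Y''\xrightarrow{t'}Y'\xrightarrow{t}Y$ we have
$\Phi_{tt'}(E)=\Phi_{t'}(t^*E)\circ s'^*\Phi_t(E)$.
\item[(ii)] We have $\Phi_t(E)\circ s^*\kappa_Y(E)=\kappa_{Y'}(t^*E)$ and
$\chi(A,E)\circ(1\oo\kappa_Y(E))=\kappa_Y(A\oo E)$.
\item[(iii)] Let $t$ be concentrated. There is a natural isomorphism
$s_*f'^\times\cong f^\times t_*$. It identifies $s_*\Phi_t(E)$ with
$\chi(t_*\co_{Y'},E)$, and $s_*\kappa_{Y'}(E')$ with $\kappa_Y(t_*E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare adjoints, using that the base-change and projection isomorphisms for
pushforward are compatible with composition and with each other
(cf.~\cite[\S4]{Neeman}). In (i) both sides are adjoint to the pullback of the
counit $f_*f^\times E\to E$. In (ii) both sides are adjoint to $\e\oo1$.

For (iii), take right adjoints in $t^*f_*\cong f'_*s^*$. The resulting
isomorphism $s_*f'^\times\to f^\times t_*$ is adjoint to
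$f_*s_*f'^\times=t_*f'_*f'^\times\to t_*$. Hence $s_*\Phi_t(E)$ is adjoint to
$t_*t^*$ of the counit, which is $t_*\co_{Y'}$ tensored with the counit.
Likewise $s_*\kappa_{Y'}(E')$ is adjoint to
$t_*(t^*\e_Y\oo1_{E'})=\e_Y\oo1_{t_*E'}$.
\end{proof}

\section{Flat base change for bounded-below complexes}\label{Sflat}

\begin{defin}
An affine $T$ over $Z$ is \emph{good} if $g_T^\times$ respects the colimits of
filtered diagrams in $\Dqc(T)^{\ge0}$. A \emph{good cover} of a derived stack
$Y$ over $Z$ is a smooth surjection $Y_0\to Y$, where $Y_0$ is a disjoint union
of good affines.
\end{defin}

\begin{lemma}\label{Lgood}
The schemes $Z_i$ of Notation~\ref{N1}(c) are good. An affine which maps to a
good affine is good. Hence every derived stack over $Z$ has a good cover.
\end{lemma}

\begin{proof}
For the first assertion we may assume $Z=Z_i$. Then $X$ is quasi-compact and
quasi-separated. If $F\in\Dqc(X)$ is pseudo-coherent, then $\Hom(F,-)$ respects
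filtered colimits of objects which are uniformly bounded below. On an affine
scheme this is clear. It passes to $X$ by means of a smooth hypercover by
affine schemes, because only finitely many terms contribute to each degree.

Let $(E_\lambda)$ be a filtered diagram in $\Dqc(Z)^{\ge0}$, and let $C$ be the
cone of
\[
\colim g^\times E_\lambda\la g^\times\colim E_\lambda.
\]
It is bounded below. If $F$ is pseudo-coherent then so is $g_*F$. Applying the
previous paragraph to $F$ and to $g_*F$ gives $\Hom(F,C)=0$.

Suppose $C\ne0$, and let $\ch^m(C)$ be its lowest nonzero cohomology sheaf. As
$X$ is of finite presentation over the affine scheme $Z$, it descends to a
finitely generated subring \cite[Tag~0CN4]{Stacks}. So there is an affine
morphism $h:X\to X_0$ with $X_0$ noetherian. The nonzero sheaf
$\ch^m(h_*C)$ has a nonzero coherent subsheaf $F_0$
\cite[Proposition~15.4]{LMB}. This gives a nonzero map
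$\Sigma^{-m}F_0\to h_*C$, hence a nonzero map $\Sigma^{-m}h^*F_0\to C$. But
$h^*F_0$ is pseudo-coherent, a contradiction.

If $t:T'\to T$ is a map of affines then $s_*g_{T'}^\times\cong g_T^\times t_*$.
Both $s_*$ and $t_*$ are conservative, $t$-exact and respect colimits. So $T'$
is good if $T$ is. Finally, to obtain a good cover of $Y$, cover the stacks
$Y\times_ZZ_i$ by affines.
\end{proof}

\begin{prop}\label{Pflat}
Let $t:Y'\to Y$ be a flat morphism of derived stacks over $Z$. Then $\Phi_t(E)$
is an isomorphism for every $E\in\Dqcpl(Y)$.
\end{prop}

\begin{proof}
Let us call a flat morphism \emph{fine} if the conclusion holds for it. By
Lemma~\ref{Lformal}(i), composites of fine maps are fine.

\emph{Step 1. A flat map between good affines is fine.} By
Lemma~\ref{Lformal}(iii) it suffices to show that $\chi(A,E)$ is an
isomorphism for the flat module $A=t_*\co_{Y'}$. By Lazard's theorem
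\cite[Theorem~7.2.2.15]{HA}, $A$ is a filtered colimit of finite free modules
$A_\lambda$. Each $\chi(A_\lambda,E)$ is an isomorphism, and the objects
$A_\lambda\oo E$ are uniformly bounded below. As $Y$ is good, we may pass to
the colimit. Working one component at a time, we deduce that flat maps between
disjoint unions of good affines are fine.

\emph{Step 2. If all good covers of $Y$ and of $Y'$ are fine, so is every flat
$t:Y'\to Y$.} Choose a good cover $Y_0\to Y$ and a good cover
$Y_0'\to Y'\times_YY_0$. The map $Y_0'\to Y'$ is a good cover, hence fine. The
composite $Y_0'\to Y_0\to Y$ is fine by Step~1. By Lemma~\ref{Lformal}(i), the
map $\Phi_t(E)$ becomes an isomorphism on the smooth cover $X_{Y_0'}$ of
$X_{Y'}$.

\emph{Step 3. Let $Y_0\to Y$ be a smooth surjection with \v Cech nerve
$Y_\bullet$. If all face maps are fine, so is $Y_0\to Y$.} The categories
$\Dqc(Y)$ and $\Dqc(X_Y)$ are the limits of the semi-cosimplicial diagrams
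$\Dqc(Y_n)$ and $\Dqc(X_{Y_n})$. Write $f_n=g_{Y_n}$, and use a subscript $n$
for pullback to level $n$. The functors $f_{n*}$ commute with the transition
functors. Their right adjoints $f_n^\times$ therefore form a relative right
adjoint, whose structure maps are the maps $\Phi$; this is the dual of
\cite[Proposition~7.3.2.6]{HA}.

For $E\in\Dqcpl(Y)$, our assumption says that the resulting section
$(f_n^\times E_n)$ is cartesian. So it is an object $K\in\Dqc(X_Y)$, and the
counits assemble to a map $f_*K\to E$. For every $G\in\Dqc(X_Y)$, this map
induces
\[
\Map(G,K)=\lim_n\Map(G_n,f_n^\times E_n)
=\lim_n\Map(f_{n*}G_n,E_n)=\Map(f_*G,E).
\]
Thus $K=f^\times E$, with counit restricting to the counit on $Y_0$. This says
that the base-change map is the isomorphism $K_0\cong f_0^\times E_0$.

\emph{Step 4.} Let $Y_0\to Y$ be a good cover. If $Y$ has affine diagonal, each
$Y_n$ is a disjoint union of good affines. By Steps 1--3, flat maps between
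derived stacks with affine diagonal are fine.

If $Y$ is a derived algebraic space, then $Y_n\to Y_0^{n+1}$ is a monomorphism
on classical truncations. So $Y_n$ is separated, and in particular has affine
diagonal. By Steps 3 and 2, flat maps between derived algebraic spaces are
fine.

For general $Y$ the $Y_n$ are derived algebraic spaces, and one more
application of Steps 3 and 2 finishes the proof.
\end{proof}

\section{Boundedness over the locus of finite Tor-dimension}\label{Sbounded}

\begin{notation}\label{N5}
In the next two lemmas $Z=\Spec R$ is one of the schemes $Z_i$, and
$V\subset U$ is a quasi-compact open substack. We fix a smooth surjection
$\pi:\Spec S\to X$ and a presentation $P\to S$ as in Notation~\ref{N1}(b). We
let $c$ be the constant of Reminder~\ref{Rconc} for $g$.
\end{notation}

\begin{lemma}\label{Linj}
There is an integer $b$ such that, for every $R$-module $M$ and every injective
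$S$-module $J$, the complex $\HHom(g^*M,\pi_*J)|_V$ lies in $\Dqc(V)^{\le b}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lfibre} there are $s_1,\dots,s_r\in P$ and $d\geq0$ such that
$\pi^{-1}V$ is the union of the $\Spec S[1/s_i]$, and each $S[1/s_i]$ has
projective dimension at most $d$ over $P[1/s_i]$. Let $\Omega$ be the $d$th
syzygy in a resolution of $S$ by finite free $P$-modules. It is finitely
presented and each $\Omega[1/s_i]$ is projective. So, for some $N$, each map
$s_i^N:\Omega\to\Omega$ factors through a finite free module. Therefore $s_i^N$
annihilates
\[
\Tor^R_q(S,M)=\Tor^P_q(S,P\oo_RM)\qquad\text{for all }q>d.
\]
Hence $s_i^N$ also annihilates
\[
H^q\,\HHom_S(\pi^*g^*M,J)=\Hom_S\big(\Tor^R_q(S,M),J\big)
\qquad\text{for all }q>d.
\]
So the restriction of $\HHom_S(\pi^*g^*M,J)$ to $\pi^{-1}V$ lies in degrees
$\le d$.

By adjunction, $\HHom(g^*M,\pi_*J)\cong\pi_*\HHom_S(\pi^*g^*M,J)$. The map
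$\pi$ is concentrated, so $\pi_*$ commutes with restriction to $V$, and there
it raises degrees by at most some $e$. Take $b=d+e$.
\end{proof}

\begin{lemma}\label{Lbound}
For every $R$-module $M$ we have $(g^\times M)|_V\in\Dqc(V)^{\le b}$.
\end{lemma}

\begin{proof}
Write $M^\vee=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ and put
$K=g^\times(R^\vee)\in\Dqc(X)^{\ge-c}$. As $R^\vee$ is injective, for
$G\in\Dqc(X)^{\ge1}$ we have
\begin{equation}\label{injdim}
\Hom(G,K)=\Hom_R(H^0g_*G,R^\vee)=0.
\end{equation}

We construct a tower $K_1\to K_0\to\cdots\to K_{-c}=K$ with
$K_n\in\Dqc(X)^{\ge n}$. Given $K_n$, embed $H^n(\pi^*K_n)$ in an injective
$S$-module $J_n$. The embedding is induced by a map
$\pi^*K_n\to\Sigma^{-n}J_n$. Its adjoint $K_n\to\Sigma^{-n}\pi_*J_n$ is
injective on $\ch^n$, since $\pi$ is faithfully flat. So the fibre $K_{n+1}$ of
the adjoint lies in $\Dqc(X)^{\ge n+1}$.

By \eqref{injdim} the map $K_1\to K$ vanishes. Hence $K$ is a direct summand of
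its cone, which is an iterated extension of the objects $\Sigma^{-n}\pi_*J_n$
with $-c\le n\le0$. The projection formula gives
\[
g^\times(M^\vee)=g^\times\HHom_R(M,R^\vee)\cong\HHom(g^*M,K).
\]
Lemma~\ref{Linj} now shows that $g^\times(M^\vee)|_V$ lies in degrees $\le b$,
for every $M$.

Finally, $M\to M^{\vee\vee}$ is universally injective. It is therefore a
filtered colimit of split injections $M\to N_\lambda$ \cite[Tag~058K]{Stacks}.
Since $Z$ is good, the maps
$\ch^q(g^\times M)\to\ch^q(g^\times M^{\vee\vee})$ are injective, and the lemma
follows.
\end{proof}

We return to the general situation of Notation~\ref{N1}.

\begin{prop}\label{Pplus}
The complex $\omega|_U$ is locally bounded above. For every derived stack $Y$
over $Z$ and every $E\in\Dqcpl(Y)$, the map $\kappa_Y(E)$ is an isomorphism
over $U_Y$.
\end{prop}

\begin{proof}
By Proposition~\ref{Pflat}, the map
$\Phi(\co_Z):\omega_{Z_i}\to g_{Z_i}^\times\co_{Z_i}$ is an isomorphism. So the
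first assertion follows from Lemma~\ref{Lbound} with $M=R$.

By Proposition~\ref{Pflat} and Lemma~\ref{Lformal}(ii), the second assertion is
smooth-local on $Y$. We may thus assume that $Y$ is affine and maps to some
$Z_i$. Then Lemma~\ref{Lformal}(iii) reduces us to $Y=Z_i$, and by the previous
paragraph we may replace $Z$ by $Z_i$. So we are in the situation of
Notation~\ref{N5}, with $Y=Z$. Let $C(E)$ be the restriction to $V$ of the cone
of $\kappa_Z(E)$. We must show that $C(E)=0$ for $E$ bounded below.

The functor $C$ is exact, and $C(R)=0$. As $Z$ is good, $C$ respects filtered
colimits which are uniformly bounded below. In particular it kills free
modules. For any module $M$, both $(g^\times M)|_V$ and $(\omega\oo g^*M)|_V$
lie in degrees $\le b$, by Lemma~\ref{Lbound}. Hence so does $C(M)$. If $M_n$
is an $n$th syzygy of $M$, then $C(M)\cong\Sigma^nC(M_n)$ lies in degrees
$\le b-n$. This holds for all $n$, so $C(M)=0$. Thus $C$ kills bounded
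complexes. A bounded-below $E$ is the colimit of its truncations
$\tau^{\le n}E$, so $C(E)=0$.
\end{proof}

\section{The passage to unbounded complexes}\label{Sunbounded}

\begin{construction}\label{Croof}
Let $p_1,p_2:X\times_ZX\to X$ be the projections, and let $\delta$ be the
diagonal, which is concentrated. We regard $p_2$ as the base change of $g$
along $v=g$. Because $X$ is classical, $\co_X$ is bounded below. So
Proposition~\ref{Pplus} shows that
\[
\kappa_X(\co_X):\ p_1^*\omega\la p_2^\times\co_X
\]
is an isomorphism over $p_1^{-1}U$. Let
$\eta:\delta_*\co_X\to p_2^\times\co_X$ be adjoint to the identification
$p_{2*}\delta_*\co_X=\co_X$. Define $L$ by the homotopy pullback square
\[
\begin{CD}
L @>b>> p_1^*\omega\\
@VaVV @VV\kappa_X(\co_X)V\\
\delta_*\co_X @>\eta>> p_2^\times\co_X
\end{CD}
\]
Then $a$ is an isomorphism over $p_1^{-1}U$. By adjunction, the commutativity
of the square says that $p_{2*}a=\e_X\circ p_{2*}b$.

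These two properties of $a$ and $b$ do not mention $p_2^\times$, and they
survive any base change. Explicitly, let $Y$ be a derived stack over $Z$, put
$W=X_Y$, and let $q_1,q_2:W\times_YW\to W$ be the projections. We keep the
names $\delta$, $L$, $a$ and $b$ for the pullbacks. Base change for $\delta_*$
and $p_{2*}$ yields maps
\[
\delta_*\co_W\xleftarrow{\ a\ }L\xrightarrow{\ b\ }q_1^*\omega_Y
\]
such that $a$ is an isomorphism over $q_1^{-1}U_Y$, and
\begin{equation}\label{roof}
q_{2*}a=\Big(q_{2*}L\xrightarrow{q_{2*}b}q_{2*}q_1^*\omega_Y
\cong f^*f_*\omega_Y\xrightarrow{f^*\e_Y}\co_W\Big).
\end{equation}
\end{construction}

\begin{lemma}\label{Lsplit}
For every $E\in\Dqc(Y)$, the restriction of $\kappa_Y(E)$ to $U_Y$ is a split
epimorphism.
\end{lemma}

\begin{proof}
For $G\in\Dqc(W)$ put $\Lambda G=q_{1*}(L\oo q_2^*G)$. The maps $a$ and $b$
induce
\begin{align*}
\alpha&:\ \Lambda G\la q_{1*}(\delta_*\co_W\oo q_2^*G)\cong G,\\
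\beta&:\ \Lambda G\la q_{1*}(q_1^*\omega_Y\oo q_2^*G)
\cong\omega_Y\oo f^*f_*G.
\end{align*}
Since $q_{1*}$ commutes with restriction to $U_Y$, the map $\alpha$ is an
isomorphism over $U_Y$. We claim that the square
\begin{equation}\label{unit}
\begin{CD}
\Lambda G @>\beta>> \omega_Y\oo f^*f_*G\\
@V\alpha VV @VV\kappa_Y(f_*G)V\\
G @>\text{unit}>> f^\times f_*G
\end{CD}
\end{equation}
commutes. By adjunction, the claim is that
$f_*\alpha=(\e_Y\oo1)\circ f_*\beta$.

As $fq_1\cong fq_2$, the projection formula for $q_2$ gives an isomorphism
\[
f_*q_{1*}(H\oo q_2^*G)\cong f_*(q_{2*}H\oo G),
\]
natural in $H$. For $H=\delta_*\co_W$ it is the identity of $f_*G$. For
$H=q_1^*\omega_Y$, base change and the projection formula identify each side
with $f_*\omega_Y\oo f_*G$. These two identifications agree, since both are
inverse to the K\"unneth map. Consequently $f_*\alpha$ becomes
$f_*(q_{2*}a\oo1)$, while $(\e_Y\oo1)\circ f_*\beta$ becomes
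$f_*\big((f^*\e_Y\circ q_{2*}b)\oo1\big)$. The two are equal by \eqref{roof}.

Now take $G=f^\times E$, with counit $\gamma:f_*G\to E$. The naturality of
$\kappa_Y$, the square \eqref{unit} and the triangle identity give
\[
\kappa_Y(E)\circ(1\oo f^*\gamma)\circ\beta
=f^\times\gamma\circ\kappa_Y(f_*G)\circ\beta
=f^\times\gamma\circ\text{unit}\circ\alpha=\alpha.
\]
Since $\alpha$ is invertible over $U_Y$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}\,{\rm(i)} and {\rm(ii)}]
Let $T\to U_Y$ be a smooth map from an affine, and let $N(E)$ be the pullback
to $T$ of the fibre of $\kappa_Y(E)$. By Proposition~\ref{Pplus} the complex
$\omega_Y|_T$ lies in degrees $\le m$ for some $m$, and the exact functor $N$
kills $\Dqcpl(Y)$. Hence
\[
N(E)\cong N(\tau^{\le-n}E)\qquad\text{for all }n.
\]
By Lemma~\ref{Lsplit}, the right-hand side is a direct summand of
$(\omega_Y\oo f^*\tau^{\le-n}E)|_T$, which lies in degrees $\le m-n$. As $n$ is
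arbitrary, $N(E)=0$.

Thus $\kappa_Y(E)$ is an isomorphism over $U_Y$, for all $Y$ and $E$. Its
source respects coproducts in $E$. The assertions about $\Phi$ and $\chi$
follow from Lemma~\ref{Lformal}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}\,{\rm(iii)}]
Fix $Z_i=\Spec R$, a smooth map $\Spec S_0\to V\times_ZZ_i$, and a residue
field $k$ of $R$. Take $Y=\Spec k$ and put $S=S_0\oo_Rk$. Then $\Spec S\to W$
is smooth, $H^0(S)$ is a finitely generated $k$-algebra, and each $H^{-n}(S)$
is a finite module over it. By Lemma~\ref{Lfibre} and the openness of $U$, it
suffices to show that $S_\m$ is bounded for every maximal ideal $\m$ of
$H^0(S)$.

Let $a_1,\dots,a_r$ generate $\m$, and let $B$ be the Koszul algebra over $S$
on these elements. The map $h:\Spec B\to W$ is representable, almost of finite
presentation and of finite Tor-dimension. It is proper, because $H^0(B)$ is
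finite over $k$ and $W$ is separated. Such maps preserve perfect complexes
\cite[Theorem~6.1.3.2]{SAG}. So $K=h_*\co$ is perfect. It vanishes outside a
closed point of $W$ lying in $u^{-1}V$, and $f_*K=B$.

Put $E=\coprod_{n\ge0}\Sigma^nk$, which is pulled back from $Z$. Apply the
hypothesis to $\Spec k$ and to $\mathbb A^1_k$. By Lemma~\ref{Lformal}(i), the
map $\Phi_t(E)$ for $t:\mathbb A^1_k\to\Spec k$ is an isomorphism over the
preimage of $V$. By Lemma~\ref{Lformal}(iii) this means that
\[
\textstyle\coprod_{\mathbb N}f^\times E\la f^\times\coprod_{\mathbb N}E
\]
is an isomorphism over $u^{-1}V$. It therefore becomes an isomorphism after
tensoring with the dual of $K$. Applying $f_*$, we find that
\[
\textstyle\bigoplus_{\mathbb N}\Hom_k(B,E)\la
\Hom_k\big(B,\coprod_{\mathbb N}E\big)
\]
is bijective. Choose a map which sends each nonzero $H^{-n}(B)$ nontrivially to
the $n$th copy of $E$. It lies in the image only if $B$ is bounded. So $B$ is
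bounded.

Let $B_i$ be the Koszul algebra on $a_1,\dots,a_i$. The quotient of
$H^{-n}(B_{i-1})$ by $a_i$ injects into $H^{-n}(B_i)$. By Nakayama's lemma and
descending induction on $i$, the vanishing of $H^{-n}(B)$ implies that of
$H^{-n}(S)_\m$.
\end{proof}

\section{The functor $f^!$}

We will use a consequence of Zariski descent. Suppose a complex $H$ vanishes
outside a closed subset, which is contained in an open substack $\Omega$. Then
$\Hom(H,H')=\Hom(H|_\Omega,H'|_\Omega)$ for every $H'$.

\begin{construction}
Let $V\xrightarrow{j_i}X_i\xrightarrow{g_i}Z$, for $i=1,2$, be
compactifications of the same morphism. Put $T=X_2\times_ZX_1$, with
projections $q:T\to X_2$ and $p:T\to X_1$. Let $k:T^\circ\to T$ be the
inclusion of $q^{-1}V\cup p^{-1}V$, a quasi-compact open immersion. Let
$\gamma:V\to T^\circ$ be the map $(j_2,j_1)$. It is proper, because $g_1$ and
$g_2$ are separated, and its image lies in $V\times_ZV$.

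A \emph{kernel} from $X_1$ to $X_2$ is an object $L\in\Dqc(T)$, together with
an isomorphism $\iota:k^*L\to\gamma_*\co_V$ and a map $e:p_*L\to\co_{X_1}$. We
require $j_1^*e$ to be the isomorphism $j_1^*p_*L\cong\co_V$ induced by
$\iota$.

A kernel defines a functor $\Lambda_L=q_*(L\oo p^*(-))$. From $\iota$ we get
$j_2^*\Lambda_L\cong j_1^*$, and from $e$ we get
\[
g_{2*}\Lambda_L\cong g_{1*}(p_*L\oo-)\la g_{1*}.
\]
The composite $g_{2*}\Lambda_Lg_1^\times\to g_{1*}g_1^\times\to\id$ is adjoint
to a map $\Lambda_Lg_1^\times\to g_2^\times$. Its restriction to $V$ is a
natural transformation
\[
c_L:\ j_1^*g_1^\times\la j_2^*g_2^\times.
\]
\end{construction}

\begin{lemma}\label{Lkernel}
Kernels exist, and $c_L$ does not depend on the kernel.
\end{lemma}

\begin{proof}
Let $p_V:p^{-1}V\to V$ be the restriction of $p$. Proposition~\ref{Pflat},
applied to $g_2$ and the open immersion $j_1$, gives
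$(p^\times\co_{X_1})|_{p^{-1}V}\cong p_V^\times\co_V$. The image of $\gamma$ is
closed in $T^\circ$ and lies in $p^{-1}V$. Hence
\[
\Hom(\gamma_*\co_V,k^*p^\times\co_{X_1})
=\Hom(\gamma_*\co_V,p_V^\times\co_V)=\Hom(\co_V,\co_V).
\]
Let $\eta:\gamma_*\co_V\to k^*p^\times\co_{X_1}$ correspond to the identity.
Given $L$, $\iota$ and $e$, let $e':L\to p^\times\co_{X_1}$ be adjoint to $e$.
The condition on $j_1^*e$ says exactly that $k^*e'=\eta\iota$.

Let $L_0$ be the homotopy pullback of
\[
p^\times\co_{X_1}\la k_*k^*p^\times\co_{X_1}
\xleftarrow{\ k_*\eta\ }k_*\gamma_*\co_V.
\]
Since $k^*k_*\cong\id$, the two projections make $L_0$ a kernel. Any kernel $L$
admits a map $L\to L_0$ compatible with $\iota$ and $e$. Therefore
$c_L=c_{L_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tindep}]
Let $c_{21}$ be the map of Lemma~\ref{Lkernel}. When the two compactifications
coincide, $\delta_*\co_{X_1}$ is a kernel, and it gives $c_{11}=\id$. So it
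suffices to prove $c_{32}c_{21}=c_{31}$; this forces $c_{21}$ to be invertible.

Choose kernels $(L,\iota,e)$ from $X_1$ to $X_2$ and $(L',\iota',e')$ from
$X_2$ to $X_3$. On $X_3\times_ZX_2\times_ZX_1$ put
$H=p_{32}^*L'\oo p_{21}^*L$, and let $L''=p_{31*}H$. By base change and the
projection formula, $\Lambda_{L''}\cong\Lambda_{L'}\Lambda_L$.

Let $\Omega$ be the open substack where $x_1\in V$ or $x_3\in V$. The image of
the diagonal map $V\to\Omega$ is closed, and $H|_\Omega$ vanishes outside it.
Indeed, suppose $x_1\in V$. Then $L$ vanishes near $(x_2,x_1)$ unless this
point is on the diagonal of $V$. If it is on the diagonal then $x_2\in V$, and
$L'$ vanishes near $(x_3,x_2)$ unless that point is also on the diagonal. The
case $x_3\in V$ is symmetric.

Over $V\times_ZV\times_ZV$, the map $\iota'\oo\iota$ identifies $H$ with the
pushforward of $\co_V$ along the diagonal. By the support condition this
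identification extends uniquely to $\Omega$. Pushing it forward gives the
isomorphism $\iota''$ for $L''$. Let $e''$ be the composite
\[
p''_*L''\cong p_*(q^*p'_*L'\oo L)\xrightarrow{\ e'\ }p_*L
\xrightarrow{\ e\ }\co_{X_1},
\]
where $p'$ and $p''$ are the analogues of $p$. Over $V$ both arrows are the
isomorphisms induced by $\iota'$ and $\iota$, so $L''$ is a kernel. By
construction the map $\Lambda_{L''}g_1^\times\to g_3^\times$ is the composite
\[
\Lambda_{L'}\Lambda_Lg_1^\times\la\Lambda_{L'}g_2^\times\la g_3^\times.
\]
Restricting to $V$ gives $c_{31}=c_{32}c_{21}$.
\end{proof}

\begin{remark}
If $\alpha:X_1\to X_2$ is a morphism of compactifications with
$\alpha^{-1}V=V$, then its graph gives a kernel with $\Lambda=\alpha_*$. So
$c_{21}$ is induced by the counit $\alpha_*\alpha^\times\to\id$, and it agrees
with the comparison map of \cite[Construction~9.4]{Neeman}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{Cformalism}]
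The proof of \cite[Theorem~1.8]{Neeman} occupies \S\S7--13 of that paper. The
conditions on the objects enter only in Construction~9.4 and
Propositions~9.12, 11.13 and~13.11. They do so in three ways.

First, those proofs quote Lemma~5.20 and Theorem~6.10 of \cite{Neeman} for the
invertibility of $\Phi$, either over the locus of finite Tor-dimension or on
bounded-below complexes. The morphisms concerned satisfy Notation~\ref{N1}, so
we may quote Theorem~\ref{Tmain}(i) and Proposition~\ref{Pflat} instead.

Second, Proposition~13.11 uses compact generation to show that $\chi$ is
invertible over the locus of finite Tor-dimension. This is part of
Theorem~\ref{Tmain}(ii).

Third, the proof of Proposition~9.12(iii) reduces to the following statement,
and then invokes Thomason's condition. Let $i:X\to Z$ be a closed immersion of
noetherian stacks which factors through a concentrated flat monomorphism
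$v:Y\to Z$. Then the base-change map for $i$ along $v$ is an isomorphism.

Here is a direct proof. In this case $X_Y=X$. By Lemma~\ref{Lformal}(iii), the
map $\Phi(E)$ is $i^\times$ of the unit $E\to v_*v^*E$. Let $N$ be the fibre of
this unit. Then $v^*N=0$, since $v$ is a flat monomorphism. Let $k$ be the open
immersion of $Z\setminus X$. The fibre of $N\to k_*k^*N$ is killed by $k^*$,
and by base change it is killed by $v^*$. The flat maps $k$ and $v$ are jointly
surjective, so $N\cong k_*k^*N$. Finally $k^*i_*=0$ gives $i^\times k_*=0$, and
hence $i^\times N=0$.
\end{proof}

\appendix
\section{Some counterexamples}

Throughout, $k$ is a field. Hypothesis (a) is what provides $g^\times$; see
\cite[Remark~1.2]{Neeman} for a map with no such adjoint.

\begin{example}
Hypothesis (c) cannot be dropped. Let $g:\Spec k[x]\to\Spec k$, and base change
to $k[t]$. The map $\Phi(k)$ is
$\Hom_k(k[x],k)\oo_kk[t]\to\Hom_k(k[x],k[t])$, which is not surjective. Nor can
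(b) and (c) be replaced by properness and finite presentation
\cite[Example~A.1]{Neeman}.
\end{example}

\begin{example}\label{Egraded}
Hypothesis (b) cannot be dropped, even if $g$ is an isomorphism on the open set
in question. Let $R=k[\epsilon]/(\epsilon^2)$. Let $A$ be the square-zero
extension of $R[x]$ by the module $k[x,x^{-1}]/k[x]$, graded with $\deg x=1$.
Thus $A_n=R$ for $n\ge0$ and $A_n=k$ for $n<0$. Consider
\[
g:X=[\Spec A/\mathbb G_m]\la Z=\Spec R.
\]
Objects of $\Dqc(X)$ are complexes of graded $A$-modules, and $g_*$ takes the
part of degree $0$. So $g$ is concentrated. A pseudo-coherent object is a
bounded-above complex of finite sums of twists $A(n)$, and each $A_n$ is finite
over $R$. So $g$ satisfies (c).

The open substack $V=\{x\ne0\}$ maps isomorphically to $Z$. The degree $n$ part
of $g^\times E$ is $\RHom_R(A_{-n},E)$, and therefore
\begin{equation}\label{graded}
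(g^\times E)|_V=\colim_n\RHom_R(A_{-n},E),
\end{equation}
with transition maps induced by $x$. This colimit is $\RHom_R(k,E)$.

By Lemma~\ref{Lformal}(iii), base change along $\mathbb A^1_Z\to Z$ holds over
$V$ only if $\RHom_R(k,-)$ respects the coproduct of countably many copies of
$E$. Take $E=\coprod_{n\ge0}\Sigma^nk$. On $H^0$ the comparison map is
$\bigoplus_{\mathbb N}\prod_nk\to\prod_n\bigoplus_{\mathbb N}k$, which is not
surjective.
\end{example}

\begin{example}
Theorem~\ref{Tmain}(iii) fails without separatedness. Repeat
Example~\ref{Egraded} with $A=R[x]/(\epsilon x)$. Now $g$ satisfies (a)--(c).
The open substack $V=\{x\neq0\}$ is $\Spec k$, which has infinite Tor-dimension
over $R$. But $A_{-n}=0$ for $n>0$. So \eqref{graded} vanishes, as does its
analogue after any affine base change. Hence $\Phi$ is an isomorphism over $V$.
\end{example}

\begin{example}
Although $Y$ and $W$ may be derived in Theorem~\ref{Tmain}, the stack $X$ may
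not. Let $Z=\Spec k[t]$, let $N=\coprod_{n\ge1}\Sigma^nk[t]/(t^n)$, and let $X$
be the spectrum of the trivial square-zero extension $k[t]\oplus N$. The map
$g:X\to Z$ is finite and almost of finite presentation, and it is an
isomorphism over $Y=\{t\ne0\}$.

Let $v:Y\to Z$ be the inclusion, and take $E=N$. Then $v^*E=0$. On the other
hand $u^*g^\times E$ has $\RHom(N,N)[1/t]$ as a direct summand. This is nonzero,
since no power of $t$ kills $\id_N$. So $\Phi(E)$ is not an isomorphism. The
step that fails is Construction~\ref{Croof}, where we used that $\co_X$ is
bounded below.
\end{example}

\end{document}
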